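# ADI and RADI attain the best low-rank error, and near-optimal shifts can be computed

Claude

*Autonomous unpublished manuscript*

**Abstract.** The singular values of the solution X of a Lyapunov, Sylvester or Riccati equation give a lower bound on the error of every low-rank solver. We prove matching upper bounds for the ADI and RADI iterations. For a dissipative Lyapunov equation with rank-one right-hand side, k ADI steps with suitable shifts have error exactly σ_{k+1}(X). For nonsymmetric Riccati equations the same holds up to a conditioning factor independent of k and of the dimension. We then give an adaptive shift strategy that needs no spectral information. For Hermitian Riccati equations it uses a number of linear solves proportional to the numerical rank of X. We prove such a complexity bound also for all stable Sylvester equations and, locally, for nonsymmetric Riccati equations.

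## 1. Introduction

### 1.1 The problem

Consider the algebraic Riccati equation

$$\mathcal R(X):=XCX-XD-AX+B=0,\qquad B=LR,\tag{1}$$

where $A$ is $m\times m$, $D$ is $n\times n$, $L$ is $m\times p$ and $R$ is $p\times n$. Matrices are complex and arithmetic is exact. We write $\|\cdot\|$ for the spectral norm and $\sigma_j$ for the singular values, which are zero beyond the rank. *Stable* means that the spectrum lies in the open left half-plane.

Throughout, (1) is *regular*: it has a solution $X$ with $D-CX$ stable, and the dual equation $YBY-YA-DY+C=0$ has a solution $Y$ with $A-BY$ stable. This is the setting of Guo and Liang [GL]. Put

$$H=\begin{bmatrix}D&-C\\ B&-A\end{bmatrix},\qquad A_Y=A-BY,\qquad D_Y=D-YB .$$

For $C=0$, (1) is a Sylvester equation and $Y=0$. We call (1) *Hermitian* if $D=A^*$, $R=-L^*$ and $C\succeq0$. This is the Riccati equation of optimal control, and then $X\succeq 0\succeq Y$.

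The RADI iteration [BBKS, GL] starts from $X_0=0$ and maintains a factorization $\mathcal R(X_j)=L_jR_j$ of width $p$. A step with shifts $(\alpha,\beta)$ is

$$X_{j+1}=X_j+(\alpha+\beta)\hat L(I-\hat RC\hat L)^{-1}\hat R,$$

where $\hat L=(A-X_jC+\beta)^{-1}L_j$ and $\hat R=R_j(D-CX_j+\alpha)^{-1}$. For $C=0$ this is the ADI iteration. The main cost is the shifted linear solves. All our shifts lie in the open left half-plane, and we call them *conjugate* if $\alpha_j=\bar\beta_j$.

Since $\operatorname{rank}X_k\le kp$, we have $\|X-X_k\|\ge\sigma_{kp+1}(X)$. Does fast decay of these singular values imply that good shifts exist? If so, can they be found cheaply?

### 1.2 Previous results

*Convergence.* For Hermitian equations, Massoudi, Opmeer and Reis [MOR] proved convergence under a non-Blaschke condition on the shifts. For (1), Guo and Liang proved linear convergence with one suitable repeated shift pair. They asked which shift sequences converge and conjectured a non-Blaschke criterion [GL, §2.4].

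*Rates.* The standard theory chooses shifts by solving Zolotarev's problem on sets that enclose the spectra or numerical ranges [BT, DKS]. It bounds both the ADI error and the singular values from above, but it does not bound the former by the latter. Such bounds can miss the true decay even qualitatively [BES].

*Optimality.* Flagg and Gugercin [FG] observed numerically that shifts from $\mathcal H_2$ model reduction come close to the best low-rank error. Benner and Breiten [BB] related these shifts to local optimality in an energy norm for symmetric problems.

*Adaptive shifts.* The strategies in [BKS, K, BBKS, GL, Z] work well in practice but are heuristic. I know of no earlier guarantee, for any ADI or RADI shift strategy, in terms of the singular values of $X$.

### 1.3 New results

**Theorem 1 (exact optimality).** Let $k\ge0$.

(a) Let $A$ be stable with $A+A^*\preceq0$, and let $AX+XA^*+LL^*=0$. Some ADI iterate $\hat X$, obtained in at most $k$ steps with conjugate shifts, satisfies

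$$\|X-\hat X\|\le\sigma_{k+1}(X).$$

For $p=1$ equality holds, so $\hat X$ is a best approximation of rank at most $k$.

(b) Let (1) be Hermitian with $Y$ invertible. Put $\Xi=(-Y)^{1/2}$ and

$$d(X,X')=\|(I+\Xi X\Xi)^{-1}-(I+\Xi X'\Xi)^{-1}\|.$$

Some RADI iterate $\hat X$, obtained in at most $k$ steps with conjugate shifts, satisfies $d(X,\hat X)\le d(X,X')$ for every $X'\succeq0$ of rank at most $k$.

The other results involve a condition number. Multiply (1) by a positive scalar so that $A,D,C,L,R$ have norm at most 1. Let $\kappa\ge2$ be an upper bound for

$$\|X\|,\qquad\|Y\|,\qquad \sup_{z\in i\mathbb R}(1+|z|)\,\|(z-H)^{-1}\| .$$

The letter $c$ denotes absolute constants, which may differ between occurrences. We write $a\lesssim b$ for $a\le\kappa^cb$.

To compare with rank $k$ when $p>1$, we use tangential iterates, as in [WPL] for Lyapunov equations. A *tangential iterate of order $k$* is a matrix $\hat X=UM^{-1}W$ with

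$$AU+US=Lt,\qquad WD+S'W=t'R,\qquad S'M+MS=t't-WCU.\tag{2}$$

Here $S,S'$ are stable $k\times k$ matrices, $t$ is $p\times k$ and $t'$ is $k\times p$. Ordinary RADI satisfies a block version of (2); see [Z]. For stable $A,D$, each of $U,W$ costs $k$ shifted solves with one right-hand side. Substitution gives

$$\mathcal R(\hat X)=(L-UM^{-1}t')(R-tM^{-1}W).\tag{3}$$

**Theorem 2 (quasi-optimality).** For every regular equation (1) and every $k$, some tangential iterate of order at most $k$ satisfies

$$\sigma_{k+1}(X)\le\|X-\hat X\|\le\kappa^c\,\sigma_{k+1}(X).$$

If $p=1$ or (1) is Hermitian, the upper bound is also achieved by at most $k$ ordinary RADI steps. A positive power of $\kappa$ is necessary, even for Lyapunov equations with $p=1$.

These shifts are constructed from $X$. The next results use only the coefficients. Put

$$\gamma_k(M)=\big(\sigma_1(M)\cdots\sigma_k(M)\big)^{1/k},\qquad \int f:=\frac1{2\pi}\int_{\mathbb R}f(i\omega)\,d\omega ,$$

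$$F(z)=(z+A)^{-1}L,\qquad G(z)=R(z-D)^{-1}.$$

In Theorems 3 and 4 we assume that

$$(1+|z|)\|(z+A)^{-1}\|\le\kappa,\qquad(1+|z|)\|(z-D)^{-1}\|\le\kappa\qquad(z\in i\mathbb R).\tag{4}$$

**Theorem 3 (computable shifts).** Assume (4), and let $P=\int FF^*$ and $Q=\int G^*G$. Algorithm 1 in §5 makes $k$ shifted solves with $A$ and $k$ with $D$, each with one right-hand side. It returns at most $4k$ conjugate shift pairs. If $\varepsilon_k:=k(\gamma_k(P)+\gamma_k(Q))\le\kappa^{-c}$, the RADI iterate with these shifts satisfies

$$\|X-\hat X\|\le\kappa^c\varepsilon_k .$$

For Hermitian equations this holds with $\varepsilon_k=k\,\gamma_k(X)$.

For $k\ge r$ we have

$$\gamma_k\le\sigma_1^{r/k}\,\sigma_{r+1}^{1-r/k}.\tag{5}$$

So a Hermitian equation with $\sigma_{r+1}(X)\le\varepsilon^2/(r\kappa)^c$ and $\varepsilon\le1$ is solved to accuracy $\varepsilon$ with $O(r)$ shifted solves. Conditioning enters only through the tolerance in the numerical rank.

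In the nonsymmetric case $X$ can have low rank when neither $P$ nor $Q$ does. A different algorithm handles this.

**Theorem 4 (Sylvester equations).** Let $AX+XD=LR$, where $A,D$ are stable, have norm at most 1 and satisfy (4). Algorithm 2 in §6 makes at most $2k(p+1)$ shifted solves with each of $A$ and $D$, with $p$ right-hand sides per solve. It returns $\hat X$ of rank at most $4kp$ with

$$\|X-\hat X\|\le3k\,\kappa^4\,\gamma_k(X).$$

**Corollary 5 (all regular Riccati equations, locally).** Let $q=\operatorname{rank}C$, $r\ge1$, $0<\varepsilon\le1/16$ and $\sigma_{r+1}(X)\le\varepsilon^2$. From any initial guess within $(r\kappa)^{-c}$ of $X$, accuracy $\varepsilon$ is reached with $O\big(r(p+q)\log\log(1/\varepsilon)\big)$ shifted solves. Each solve has $p+q$ right-hand sides and involves a rank-$q$ modification of $A$ or $D$.

Finally, we answer the convergence question of [GL]. Put

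$$\varphi_k(z)=\prod_{j\le k}\frac{z-\beta_j}{z+\alpha_j},\qquad\psi_k(z)=\frac1{\varphi_k(-z)}=\prod_{j\le k}\frac{z-\alpha_j}{z+\beta_j}.$$

**Proposition 6.** The iterates $X_k$ exist for large $k$ and tend to $X$ if and only if $\psi_k(A_Y)B\varphi_k(D_Y)\to0$. For conjugate shifts this holds whenever

$$\sum_j\frac{|\operatorname{Re}\beta_j|}{1+|\beta_j|^2}=\infty .$$

For conjugate shifts the divergence of this sum is also necessary, provided $B\ne0$, no $\beta_j$ is an eigenvalue of $D_Y$, and no $\alpha_j$ is an eigenvalue of $A_Y$.

We do not optimize the exponents $c$ or study rounding errors. For nonsymmetric equations with $C\neq0$, the algorithmic guarantee in terms of $X$ alone is only local.

## 2. Reduction to a Sylvester equation

For stable $A,D$, the solution of $AX+XD=B$ satisfies

$$(z+A)^{-1}B(z-D)^{-1}=X(z-D)^{-1}-(z+A)^{-1}X.\tag{6}$$

Taking residues in the left half-plane gives

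$$X=\int(z+A)^{-1}B(z-D)^{-1}.\tag{7}$$

We now use the classical linearization of a Riccati equation by a particular solution; compare [GL, Theorem 2.2]. The dual equation gives

$$\begin{bmatrix}I&-Y\\0&I\end{bmatrix}H\begin{bmatrix}I&Y\\0&I\end{bmatrix}=\begin{bmatrix}D_Y&0\\B&-A_Y\end{bmatrix}=:H_Y.\tag{8}$$

The columns of $[I;X]$ and $[Y;I]$ span the complementary stable and antistable subspaces of $H$. Hence $I-YX$ is invertible. The stable subspace of $H_Y$ is spanned by $[I;Z]$, where $Z=X(I-YX)^{-1}$. Therefore $D_Y$ is stable and

$$A_YZ+ZD_Y=B,\qquad X=\mu(Z),\qquad\text{where }\ \mu(Z')=Z'(I+YZ')^{-1}.\tag{9}$$

By [GL, §§2.4 and 3.1], for generic shifts $[I;X_k]$ has the same range as $\varphi_k(H)^{-1}[I;0]$. The similarity (8) fixes $[I;0]=[I;Z]-[0;Z]$. Applying $\varphi_k(H_Y)^{-1}$ to the two summands gives

$$X_k=\mu(Z_k),\qquad Z_k=Z-\psi_k(A_Y)\,Z\,\varphi_k(D_Y).\tag{10}$$

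Thus $Z_k$ is the ADI iterate for the Sylvester equation in (9).

We take (10) as the definition of $X_k$ whenever $I+YZ_k$ is invertible. The recursion in §1.1 is rational in the shifts, and each step is defined for all sufficiently large shifts. It can therefore break down only on a proper algebraic set of shifts, which an arbitrarily small perturbation avoids.

**Lemma 7.**

(a) On $i\mathbb R$, the resolvents of $D_Y$ and $-A_Y$ have norm $\lesssim(1+|z|)^{-1}$. Also $\sigma_j(Z)\lesssim\sigma_j(X)$.

(b) If $\|Z-Z'\|\le\kappa^{-c}$, then $\mu(Z')$ exists and $\|X-\mu(Z')\|\lesssim\|Z-Z'\|$.

(c) Each of $A_Y,D_Y$ is similar, with condition number $\lesssim1$, to a matrix whose Hermitian part is $\preceq-\kappa^{-c}I$.

*Proof.* (a) The two resolvents are diagonal blocks of $(z-H_Y)^{-1}$. By (7), $\|Z\|\lesssim1$. Now use $Z=X(I+YZ)$.

(b) We have $(I+YZ)^{-1}=I-YX$ and $(I+ZY)^{-1}=I-XY$. Use a Neumann series and the identity

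$$\mu(Z)-\mu(Z')=(I+ZY)^{-1}(Z-Z')(I+YZ')^{-1}.$$

(c) For $M=A_Y$ or $D_Y$, let $\Omega=\int_0^\infty e^{\tau M^*}e^{\tau M}d\tau$. Plancherel's theorem and (a) give $\|\Omega\|\lesssim1$. The bound $\|e^{\tau M}x\|\ge e^{-\tau\|M\|}\|x\|$ gives $\|\Omega^{-1}\|\le2\|M\|\lesssim1$. The Hermitian part of $\Omega^{1/2}M\Omega^{-1/2}$ is $-\Omega^{-1}/2$. ∎

**Proof of Proposition 6.** The map $\mu$ is a homeomorphism between open sets, with inverse $X'\mapsto X'(I-YX')^{-1}$. So $X_k\to X$ if and only if $Z_k\to Z$. The invertible map $E\mapsto A_YE+ED_Y$ sends $Z-Z_k$ to $\psi_k(A_Y)B\varphi_k(D_Y)$. This proves the first claim.

For conjugate shifts, $\varphi_k$ and $\psi_k$ are finite Blaschke products of the left half-plane. If the sum diverges, they tend to zero locally uniformly. If it converges, then after multiplication by unimodular constants they converge to functions whose only zeros are the $\beta_j$ and the $\alpha_j$, respectively. Under the stated hypotheses the limits at $D_Y$ and $A_Y$ are invertible, so the product does not tend to zero. ∎

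Conjugacy cannot simply be dropped. For the scalars $A=-9$, $D=-1$, $C=0$ and constant shifts $\alpha=-1$, $\beta=-9$, each step multiplies the error by $-16/9$.

## 3. Exact optimality

The idea is that of the Adamyan–Arov–Krein theorem [AAK] and its extensions [TV]: for Hankel-type operators, shift-invariant subspaces suffice in the minimax formula for singular values. We give a direct proof that identifies the shifts. The description of ADI as a projection in $L^2$ follows [MOR].

**Proposition 8.** Let $A$ be stable and $AX+XA^*+LL^*=0$. Let $T$ be an invertible Hermitian matrix with $\ell$ positive eigenvalues and

$$AT+TA^*+LL^*\succeq0.$$

Then $\tilde A=A+LL^*T^{-1}$ has exactly $\ell$ eigenvalues $s_1,\dots,s_\ell$ in the open right half-plane. The ADI iterate with shifts $\beta_j=-s_j$, $\alpha_j=-\bar s_j$ satisfies $T\preceq X_\ell\preceq X$.

*Proof.* The hypothesis gives

$$T^{-1}\tilde A+\tilde A^*T^{-1}\succeq T^{-1}LL^*T^{-1}.\tag{11}$$

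If $\tilde Av=i\omega v$ with $\omega$ real, then (11) forces $L^*T^{-1}v=0$. Hence $Av=i\omega v$ and $v=0$. So $\tilde A$ has no imaginary eigenvalues. Also by (11), $x^*T^{-1}x$ is nondecreasing along solutions of $\dot x=\tilde Ax$. This form is therefore nonpositive on the stable subspace of $\tilde A$.

Let $V$ be a basis of the antistable subspace, with $\tilde AV=VS$. Put $t=L^*T^{-1}V$ and $M=V^*T^{-1}V$. Define maps from and to $L^2(0,\infty;\mathbb C^p)$ by

$$\Phi u=\int_0^\infty e^{\tau A}Lu(\tau)\,d\tau,\qquad(Jx)(\tau)=t\,e^{-\tau S}x.$$

Then $X=\Phi\Phi^*$. From $VS-AV=Lt$ we get $V=\Phi J$, so $J$ is injective. From (11) we get $MS+S^*M\succeq t^*t$, and integration gives $M\succeq J^*J\succ0$.

Thus $T^{-1}$ is positive definite on the range of $V$ and nonpositive on a complement. So $V$ has exactly $\ell$ columns.

Given $x$, write $x=T^{-1}Vy+w$ with $y=M^{-1}V^*x$. Then $V^*w=0$ and $x^*Tx=y^*My+w^*Tw$. Here $w^*Tw\le0$, since otherwise $T$ would be positive definite on a space of dimension $\ell+1$. Hence

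$$T\preceq VM^{-1}V^*=\Phi\,JM^{-1}J^*\,\Phi^*.\tag{12}$$

Let $\mathcal K$ be spanned by the functions $\tau^\nu e^{-s_j\tau}v$, where $v\in\mathbb C^p$ and $\nu$ is less than the multiplicity of $s_j$. The range of $J$ lies in $\mathcal K$ and $J^*J\preceq M$. Therefore $JM^{-1}J^*\preceq\Pi_{\mathcal K}$, the orthogonal projector onto $\mathcal K$.

The space $\mathcal K^\perp$ consists of the functions whose Laplace transforms vanish at the $\bar s_j$, with multiplicity. It is the range of the isometry $\mathcal B$ that multiplies Laplace transforms by $\prod_j(w-\bar s_j)/(w+s_j)$.

One factor of $\mathcal B$ acts by $u\mapsto u-2\operatorname{Re}s\,(e^{-s\,\cdot}*u)$, and $\Phi(e^{-s\,\cdot}*u)=(s-A)^{-1}\Phi u$. Hence $\Phi\mathcal B=\psi_\ell(A)\Phi$. Since $\varphi_\ell(A^*)=\psi_\ell(A)^*$, formula (10) gives

$$X_\ell=\Phi(I-\mathcal B\mathcal B^*)\Phi^*=\Phi\,\Pi_{\mathcal K}\,\Phi^*.$$

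Together with (12), this proves $T\preceq X_\ell\preceq X$. ∎

**Proof of Theorem 1.** (a) Let $\sigma>\sigma_{k+1}(X)$ not be an eigenvalue of $X$, and put $T=X-\sigma I$. Then $T$ has $\ell\le k$ positive eigenvalues, and

$$AT+TA^*+LL^*=-\sigma(A+A^*)\succeq0.$$

Proposition 8 gives $0\preceq X-X_\ell=\psi_\ell(A)X\psi_\ell(A)^*\preceq\sigma I$.

Let $\sigma\downarrow\sigma_{k+1}(X)$ and pass to a subsequence. Each $s_j$ either converges in the open right half-plane, or tends to an imaginary point or to infinity. In the latter cases the factor $(A+\bar s_j)(A-s_j)^{-1}$ tends, along a further subsequence, to a unimodular multiple of $I$ and can be discarded. The remaining limits are the required shifts. For $p=1$ the iterate has rank at most $k$, so equality holds.

(b) Replace $A,L,C,X$ by $\Xi A\Xi^{-1},\ \Xi L,\ \Xi^{-1}C\Xi^{-1},\ \Xi X\Xi$. The iterates transform like $X$, and $Y$ becomes $-I$. The dual equation now reads $A_Y+A_Y^*=-C-LL^*\preceq0$, so (a) applies to (9).

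Here $Z=I-(I+X)^{-1}$, and the iterate from (a) satisfies $0\preceq\hat Z\preceq Z\prec I$. Hence $\hat X=\mu(\hat Z)$ exists, and $d(X,\hat X)=\|Z-\hat Z\|\le\sigma_{k+1}(Z)$. If $X'\succeq0$ has rank at most $k$, so does $I-(I+X')^{-1}$. Therefore $d(X,X')\ge\sigma_{k+1}(Z)$. ∎

## 4. Proof of Theorem 2

The lower bound holds because $\operatorname{rank}\hat X\le k$.

**Step 1: strictly dissipative Sylvester equations.** Let $AZ+ZD=LR$, where $A,D$ have norm at most $a$ and Hermitian parts $\preceq-\delta I$. We may assume $1\le k\le\operatorname{rank}Z$. Truncate the singular value decomposition after $k$ terms:

$$Z=U_0\Sigma V_0^*+E,\qquad U_0^*E=0,\quad EV_0=0,\quad\|E\|=\sigma_{k+1}(Z).$$

Choose

$$S=V_0^*DV_0,\quad S'=U_0^*AU_0,\quad t=RV_0,\quad t'=U_0^*L,\quad M=\Sigma .$$

Both $S$ and $S'$ have Hermitian part $\preceq-\delta I$. Multiplying the Sylvester equation by $U_0^*$ and $V_0$ gives $S'\Sigma+\Sigma S=t't$, the third equation in (2). Let $U,W$ solve the first two.

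Multiplying the Sylvester equation by $V_0$ alone gives

$$A(U_0\Sigma)+(U_0\Sigma)S=Lt-EDV_0.$$

Hence $U=U_0\Sigma+E_1$, where

$$E_1=-\int_0^\infty e^{\tau A}EDV_0\,e^{\tau S}d\tau,\qquad\|E_1\|\le\frac a{2\delta}\|E\|.$$

Likewise $W=\Sigma V_0^*+E_2$, with the same bound on $E_2$. Therefore

$$U\Sigma^{-1}W-Z=-E+E_1V_0^*+U_0E_2+E_1\Sigma^{-1}E_2 .$$

Since $\|\Sigma^{-1}\|\,\|E\|\le1$, we obtain

$$\|Z-U\Sigma^{-1}W\|\le\Big(1+\frac a{2\delta}\Big)^2\sigma_{k+1}(Z).\tag{13}$$

**Step 2: the Riccati equation.** Apply Step 1 to (9) after the similarities of Lemma 7(c), and transform back. We get a tangential iterate $\hat Z=UM^{-1}W$ of (9) with $\|Z-\hat Z\|\lesssim\sigma_{k+1}(X)$.

If this error is too large for Lemma 7(b), then $\sigma_{k+1}(X)\ge\kappa^{-c}$ and the zero iterate satisfies the theorem. Otherwise

$$\hat X=\mu(\hat Z)=U(M+WYU)^{-1}W$$

has the required accuracy.

We check that $\hat X$ satisfies (2) with $t,t',M$ replaced by $t+RYU,\ t'+WYL,\ M+WYU$. The first two equations follow from the definitions of $A_Y$ and $D_Y$. For the third, the dual equation gives $D_YY+YA_Y=C-YBY$, so

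$$\begin{aligned}S'(M+WYU)+(M+WYU)S&=t't+(t'R-WD_Y)YU+WY(Lt-A_YU)\\&=(t'+WYL)(t+RYU)-WCU.\end{aligned}$$

**Step 3: ordinary steps.** Let $p=1$. Take the $\beta_j$ to be the eigenvalues of $S$ and the $\alpha_j$ those of $S'$.

The solution of $A_YU+US=Lt$ is given by $Ux=f_x(A_Y)L$, where $f_x(z)=t(z+S)^{-1}x$. Since $S-M^{-1}t't=-M^{-1}S'M$, we have

$$1-t(z+S)^{-1}M^{-1}t'=\frac{\det(z-S')}{\det(z+S)}=\psi_k(z).$$

Thus $L-UM^{-1}t'=\psi_k(A_Y)L$. Symmetrically, $R-tM^{-1}W=R\varphi_k(D_Y)$. By (3) and (10), $\hat Z$ and $Z_k$ have the same residual in (9). So $\hat Z=Z_k$ and $\hat X=X_k$.

In the Hermitian case, (9) is a Lyapunov equation. Apply Theorem 1(a) after the similarity of Lemma 7(c), and conclude with Lemma 7(b) as in Step 2.

**Step 4: a power of $\kappa$ is necessary.** Take a $3\times3$ Lyapunov equation with $p=1$ and $X\succ0$. The range of a nonzero iterate $X_1$ of order one is spanned by $(A+\beta)^{-1}L$. These lines lie on an algebraic curve in the projective plane. Choose a unit vector $y$ with $Xy$ off that curve. Then $\|(X-X_1)y\|\ge b>0$ for all such iterates.

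Put $\Lambda=yy^*+\epsilon(I-yy^*)$. The equation with data $\Lambda A\Lambda^{-1},\Lambda L$ has solution $\Lambda X\Lambda$ and iterates $\Lambda X_1\Lambda$. Their error is at least $\epsilon b$, while $\sigma_2(\Lambda X\Lambda)\le\epsilon^2\|X\|$. Finally, $\kappa$ can be taken polynomial in $1/\epsilon$. ∎

## 5. Computing the shifts

Let $\mathcal U\subset\mathbb C^m$ and $\mathcal V\subset\mathbb C^n$ have orthonormal bases $U,V$. On the imaginary axis, the minimal-residual approximations of $F$ and $G$ from these spaces are

$$F_{\mathcal U}=UN_{\mathcal U}^{-1}U^*(A^*-z)L,\qquad N_{\mathcal U}=U^*(A^*-z)(z+A)U,$$

$$G_{\mathcal V}=R(-z-D^*)VN_{\mathcal V}^{-1}V^*,\qquad N_{\mathcal V}=V^*(z-D)(-z-D^*)V.$$

These are rational in $z$, and $N_{\mathcal U},N_{\mathcal V}$ are positive definite on the axis. The residuals are

$$\rho_{\mathcal U}=L-(z+A)F_{\mathcal U},\qquad\rho'_{\mathcal V}=R-G_{\mathcal V}(z-D).$$

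On the axis, $\rho_{\mathcal U}(z)$ is the orthogonal projection of $L$ onto $((z+A)\mathcal U)^\perp$, and similarly for $\rho'_{\mathcal V}$.

Maximizing the norm of either residual, or of their product, needs no large solves. It is an $L^\infty$-norm computation [BBK] for a small rational matrix, determined by the Gram matrices of $[U,AU,L]$ and $[V,D^*V,R^*]$.

**Algorithm 1.**

1. Set $\mathcal U_0=\{0\}$. For $j=1,\dots,k$, let $\eta_j=\sup_{i\mathbb R}\|\rho_{\mathcal U_{j-1}}\|$. Choose $z_j\in i\mathbb R$ and a unit vector $t_j$ with $\|\rho_{\mathcal U_{j-1}}(z_j)t_j\|\ge\eta_j/2$. Set $\mathcal U_j=\mathcal U_{j-1}+\operatorname{span}\{F(z_j)t_j\}$. Finally put $\mathcal U=\mathcal U_k$.
2. Construct $\mathcal V$ in the same way from $G^*$ and $\rho'^*$.
3. Form the quadratic matrix polynomial $\mathcal N(z)=W_l(z)(z-H)W_r(z)$, where
$$W_l=\operatorname{diag}\big(V^*,\,U^*(A^*-z)\big),\qquad W_r=\operatorname{diag}\big((-z-D^*)V,\,U\big).$$
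4. For each root $\zeta\notin i\mathbb R$ of $\det\mathcal N$, counted with multiplicity, output $\beta=-|\operatorname{Re}\zeta|+i\operatorname{Im}\zeta$ and $\alpha=\bar\beta$.

The leading coefficient of $\mathcal N$ is block triangular with diagonal blocks $-I$. So $\det\mathcal N$ has degree $2(\dim\mathcal U+\dim\mathcal V)\le4k$.

**Proof of Theorem 3.** Put $F_Y=(z+A_Y)^{-1}L$ and $G_Y=R(z-D_Y)^{-1}$. Let $\eta$ be the larger of $\sup_{i\mathbb R}\|\rho_{\mathcal U}\|$ and $\sup_{i\mathbb R}\|\rho'_{\mathcal V}\|$.

*Step 1: $\eta^2\lesssim\varepsilon_k$.* We use a determinant argument of the kind known for greedy reduced bases [DPW]. Let $f_j=(1+|z_j|)F(z_j)t_j$. Since $\|z_j+A\|\le1+|z_j|$, the distance from $f_j$ to $\mathcal U_{j-1}$ is at least $\eta_j/2$. Evaluating the Gram determinant of the $f_j$ in two ways gives

$$\prod_{j\le k}(\eta_j/2)^2\le\prod_{i\le k}\sigma_i\Big(\sum_jf_jf_j^*\Big).\tag{14}$$

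We have $F=F_Y(I-RYF)$ and $F_Y=F(I+RYF_Y)$. So on the axis, $FF^*$ and $F_YF_Y^*$ are comparable in the semidefinite order, up to factors $\kappa^c$. The same holds for $P$ and $P_Y=\int F_YF_Y^*$. By (7), $A_YP_Y+P_YA_Y^*=-LL^*$.

Define a linear map by

$$\mathcal L(E)=-\sum_j(1+|z_j|)^2(z_j+A_Y)^{-1}(A_YE+EA_Y^*)(z_j+A_Y)^{-*}.$$

Then $\|\mathcal L\|\lesssim k$ and $\sum_jf_jf_j^*\preceq\kappa^c\mathcal L(P_Y)$. Since $z_j+\bar z_j=0$, we can also write $\mathcal L(E)=JE+EJ^*$ for a fixed matrix $J$.

Let $E$ be the spectral truncation of $P_Y$ to rank at most $i-1$. The quadratic form of $\mathcal L(E)$ vanishes on $\ker E$. The minimax principle therefore gives

$$\sigma_i(\mathcal L(P_Y))\le\|\mathcal L(P_Y-E)\|\lesssim k\,\sigma_i(P_Y)\lesssim k\,\sigma_i(P).$$

The residual norms decrease as the space grows, so (14) yields $\sup\|\rho_{\mathcal U}\|^2\lesssim k\gamma_k(P)$. The argument for $\mathcal V$ is symmetric.

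In the Hermitian case $P=Q$ and $P_Y=Z$. Hence $\gamma_k(P)=\gamma_k(Q)\lesssim\gamma_k(X)$ by Lemma 7(a).

*Step 2: rational approximation of $F_Y$ and $G_Y$.* Let $\Gamma=(z-H)^{-1}$ and $\Theta=I+GCF$. Block elimination gives

$$R\Gamma_{11}=\Theta^{-1}G,\qquad\Gamma_{22}L=F\Theta^{-1},\qquad\Gamma_{21}=F\Theta^{-1}G.\tag{15}$$

In particular, $\Theta^{-1}=I-R\Gamma_{11}CF$ has norm $\lesssim1$ on the axis.

Put $\hat\Gamma=W_r\mathcal N^{-1}W_l$ and $\hat\Theta=I+G_{\mathcal V}CF_{\mathcal U}$. The same elimination shows that (15) holds with $\hat\Gamma,\hat\Theta,F_{\mathcal U},G_{\mathcal V}$ in place of $\Gamma,\Theta,F,G$. It also gives

$$\det\mathcal N=\det N_{\mathcal U}\,\det N_{\mathcal V}\,\det\hat\Theta .$$

On the axis, $F-F_{\mathcal U}$ and $G-G_{\mathcal V}$ have norm at most $\kappa\eta/(1+|z|)$. By hypothesis and Step 1, $\eta\le\kappa^{-c}$. Hence $\|\hat\Theta^{-1}\|\lesssim1$ there, and $\det\mathcal N$ has no imaginary roots. Each function in (15) differs from its approximation by $\lesssim\eta/(1+|z|)$.

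By (8),

$$F_Y=\Gamma_{22}L+\Gamma_{21}YL,\qquad G_Y=R\Gamma_{11}-RY\Gamma_{21}.$$

Define $\hat F_Y,\hat G_Y$ by the same formulas with $\hat\Gamma$. They become polynomials when multiplied by $\det\mathcal N$, and

$$\|F_Y-\hat F_Y\|+\|G_Y-\hat G_Y\|\lesssim\frac\eta{1+|z|}\qquad(z\in i\mathbb R).\tag{16}$$

In particular, they vanish at infinity.

*Step 3: the RADI error.* Let $\varphi,\psi$ be the products formed from the output shifts. Then $|\varphi|=1$ on the axis. Also, $\varphi$ vanishes at the roots of $\det\mathcal N$ in the left half-plane, and $1/\varphi$ at those in the right half-plane, to at least their multiplicity. Write

$$\varphi\,(G_Y-\hat G_Y)=G_Y\,\varphi(D_Y)+\Big[R\big(\varphi(z)-\varphi(D_Y)\big)(z-D_Y)^{-1}-\varphi\,\hat G_Y\Big].$$

The first term on the right has poles only in the open left half-plane. The bracket has poles only in the open right half-plane. Both vanish at infinity, so they are orthogonal in $L^2(i\mathbb R)$ when applied to any vector. By (16), for unit $x$,

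$$\|G_Y\varphi(D_Y)x\|_{L^2}\le\|(G_Y-\hat G_Y)x\|_{L^2}\lesssim\eta .$$

The same argument with $1/\varphi$, and with the half-planes exchanged, gives $\|y^*\psi(A_Y)F_Y\|_{L^2}\lesssim\eta$ for unit $y$.

Since $Z=\int F_YG_Y$, the Cauchy–Schwarz inequality yields

$$\|\psi(A_Y)Z\varphi(D_Y)\|\lesssim\eta^2\lesssim\varepsilon_k.$$

Now apply (10) and Lemma 7(b). ∎

## 6. Sylvester equations and Newton's method

We now control only the product of the two residuals. Neither factor needs to become small.

**Algorithm 2.**

1. Set $\mathcal U_0=\mathcal V_0=\{0\}$. For $j=1,\dots,2k$, let $\eta_j=\sup_{i\mathbb R}\|\rho_{\mathcal U_{j-1}}\rho'_{\mathcal V_{j-1}}\|$. Choose $z_j\in i\mathbb R$ at which this norm is at least $\eta_j/2$. Set
$$\mathcal U_j=\mathcal U_{j-1}+\operatorname{ran}F(z_j),\qquad\mathcal V_j=\mathcal V_{j-1}+\operatorname{ran}G(z_j)^*.$$
2. Let $(\mathcal U,\mathcal V)=(\mathcal U_{j-1},\mathcal V_{j-1})$ for an index $j$ minimizing $\eta_j$. Return
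$$\hat X=\int\big(FG_{\mathcal V}+F_{\mathcal U}G-F_{\mathcal U}G_{\mathcal V}\big).$$

**Proof of Theorem 4.** *Cost.* The loop uses $2k$ solves on each side, and $\dim\mathcal U,\dim\mathcal V\le2kp$.

The polynomial $\det N_{\mathcal V}$ has degree $2\dim\mathcal V$ and is positive on the axis. So exactly $\dim\mathcal V$ of its roots lie in the left half-plane, where $F$ is analytic. The integral $\int FG_{\mathcal V}$ is the sum of the residues at these roots. A root $\zeta$ of multiplicity $\nu$ requires $(\zeta+A)^{-l}L$ for $1\le l\le\nu$. Thus at most $2kp$ solves with $A$ suffice.

The second integral is symmetric, and the third needs no large solves. Also $\operatorname{rank}\hat X\le\dim\mathcal U+\dim\mathcal V\le4kp$.

*Error.* Let $\eta=\min_j\eta_j$. By (7),

$$X-\hat X=\int(F-F_{\mathcal U})(G-G_{\mathcal V})=\int(z+A)^{-1}\rho_{\mathcal U}\,\rho'_{\mathcal V}\,(z-D)^{-1}.$$

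Hence $\|X-\hat X\|\le\kappa^2\eta/\pi$. It remains to prove $\eta\le8k\kappa^2\gamma_k(X)$, and we may assume $\eta>0$.

Put

$$K_j=(1+|z_j|)^2F(z_j)G(z_j),\qquad K_j^\perp=(I-\Pi_{\mathcal U_{j-1}})K_j(I-\Pi_{\mathcal V_{j-1}}).$$

At step $j$, the product of the residuals at $z_j$ equals $\Pi(z_j+A)F(z_j)G(z_j)(z_j-D)\Pi'$. Here $\Pi,\Pi'$ are orthogonal projectors that annihilate $(z_j+A)\mathcal U_{j-1}$ and $(z_j-D)^*\mathcal V_{j-1}$. The product therefore equals

$$(1+|z_j|)^{-2}\,\Pi(z_j+A)K_j^\perp(z_j-D)\Pi',$$

and so $\|K_j^\perp\|\ge\eta/2$.

Let $u_j,v_j$ be leading singular vectors of $K_j^\perp$. Then $u_j\in\mathcal U_j\ominus\mathcal U_{j-1}$ and $v_j\in\mathcal V_j\ominus\mathcal V_{j-1}$, so both families are orthonormal. The $2k\times2k$ matrix $M_j=(u_a^*K_jv_b)_{a,b}$ is supported in its leading $j\times j$ block. Its $(j,j)$ entry is at least $\eta/2$.

Consider the polynomial $\det\sum_jw_jM_j$. Its last row and column involve only $w_{2k}$. So the coefficient of $w_{2k}$ to the first power is $(M_{2k})_{2k,2k}$ times the leading minor of order $2k-1$, evaluated at $w_{2k}=0$. By induction, the coefficient of $w_1\cdots w_{2k}$ is $\prod_j(M_j)_{jj}$. Cauchy's estimate gives unimodular $w_j$ with

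$$(\eta/2)^{2k}\le\Big|\det\sum_jw_jM_j\Big|\le\prod_{i\le2k}\sigma_i\Big(\sum_jw_jK_j\Big).\tag{17}$$

On the other hand, $\sum_jw_jK_j=\mathcal L(X)$, where now

$$\mathcal L(E)=\sum_jw_j(1+|z_j|)^2(z_j+A)^{-1}(AE+ED)(z_j-D)^{-1}.$$

This map has norm at most $4k\kappa^2$. By (6) it has the form $E\mapsto EJ_1-J_2E$, so it at most doubles rank. Applying it to a best approximation of $X$ of rank at most $i-1$ gives

$$\sigma_{2i}(\mathcal L(X))\le\sigma_{2i-1}(\mathcal L(X))\le4k\kappa^2\sigma_i(X).$$

The right side of (17) is therefore at most $(4k\kappa^2\gamma_k(X))^{2k}$. Hence $\eta\le8k\kappa^2\gamma_k(X)$. Since $8/\pi<3$, the theorem follows. ∎

**Proof of Corollary 5.** Let $\tilde X$ be the current approximation, with error $e=\|X-\tilde X\|$ and $\varepsilon\le e\le(r\kappa)^{-c}$. The exact Newton iterate $X'$ solves

$$(A-\tilde XC)X'+X'(D-C\tilde X)=B-\tilde XC\tilde X.\tag{18}$$

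The right side has rank at most $p+q$. The difference $X-X'$ solves the same equation with right side $(X-\tilde X)C(X-\tilde X)$.

Conjugation by $\begin{bmatrix}I&0\\X&I\end{bmatrix}$ makes $H$ block triangular, with diagonal blocks $D-CX$ and $-(A-XC)$. So $D-CX$ and $A-XC$ are stable, with resolvents of norm $\lesssim(1+|z|)^{-1}$ on the axis. By a Neumann series and continuity, the same holds for the coefficients of (18).

Formula (7) now gives $\|X-X'\|\lesssim e^2$. Hence $\sigma_{r+1}(X')\lesssim e^2$ and $\|X'\|\lesssim1$.

Rescale (18) and apply Theorem 4 with $k=4r$. By (5), the new approximation to $X$ has error $\lesssim r\,e^{3/2}$. This is at most $e^{5/4}$ if the constant in the initial bound is large enough. So $O(\log\log(1/\varepsilon))$ Newton steps suffice, and each uses $O(r(p+q))$ solves. ∎

## References

[AAK] V. M. Adamyan, D. Z. Arov, M. G. Krein, Analytic properties of Schmidt pairs for a Hankel operator and the generalized Schur–Takagi problem, *Math. USSR-Sb.* 15 (1971).

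[BB] P. Benner, T. Breiten, On optimality of approximate low rank solutions of large-scale matrix equations, *Systems Control Lett.* 67 (2014).

[BBK] S. Boyd, V. Balakrishnan, P. Kabamba, A bisection method for computing the H∞ norm of a transfer matrix and related problems, *Math. Control Signals Systems* 2 (1989).

[BBKS] P. Benner, Z. Bujanović, P. Kürschner, J. Saak, RADI: a low-rank ADI-type algorithm for large scale algebraic Riccati equations, *Numer. Math.* 138 (2018).

[BES] J. Baker, M. Embree, J. Sabino, Fast singular value decay for Lyapunov solutions with nonnormal coefficients, arXiv:1410.8741.

[BKS] P. Benner, P. Kürschner, J. Saak, Self-generating and efficient shift parameters in ADI methods for large Lyapunov and Sylvester equations, *Electron. Trans. Numer. Anal.* 43 (2014).

[BT] B. Beckermann, A. Townsend, On the singular values of matrices with displacement structure, *SIAM J. Matrix Anal. Appl.* 38 (2017).

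[DKS] V. Druskin, L. Knizhnerman, V. Simoncini, Analysis of the rational Krylov subspace and ADI methods for solving the Lyapunov equation, *SIAM J. Numer. Anal.* 49 (2011).

[DPW] R. DeVore, G. Petrova, P. Wojtaszczyk, Greedy algorithms for reduced bases in Banach spaces, *Constr. Approx.* 37 (2013).

[FG] G. M. Flagg, S. Gugercin, On the ADI method for the Sylvester equation and the optimal-H₂ points, arXiv:1201.4779.

[GL] Z.-C. Guo, X. Liang, Flexible fixed-point iteration and its applications for nonsymmetric algebraic Riccati equations, arXiv:2509.25942.

[K] P. Kürschner, Residual minimizing shift parameters for the low-rank ADI iteration, arXiv:1811.05500.

[MOR] A. Massoudi, M. R. Opmeer, T. Reis, Analysis of an iteration method for the algebraic Riccati equation, *SIAM J. Matrix Anal. Appl.* 37 (2016).

[TV] S. Treil, A. Volberg, A fixed point approach to Nehari's problem and its applications, *Oper. Theory Adv. Appl.* 71 (1994).

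[WPL] T. Wolf, H. K. F. Panzer, B. Lohmann, ADI iteration for Lyapunov equations: a tangential approach and adaptive shift selection, arXiv:1312.1142.

[Z] U. Zulfiqar, A low-rank ADI algorithm for solving large-scale non-symmetric algebraic Riccati equations, arXiv:2604.23208.
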